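# A minimal K-degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that there is a minimal nonzero degree for the reducibility that compares the prefix-free complexity of initial segments. Every computable perfect tree has paths of continuum many minimal K-degrees, and one such path is computable from ∅″.

## 1. Introduction

Let $K$ denote prefix-free Kolmogorov complexity. For $X,Y\in2^\omega$, write $X\le_K Y$ if
$$K(X{\restriction}n)\le K(Y{\restriction}n)+O(1).$$
This reducibility was introduced by Downey, Hirschfeldt and LaForte [7]. Its least degree consists of the *K-trivial* reals, those with $K(X{\restriction}n)\le K(n)+O(1)$. A real $Y$ has *minimal K-degree* if it is not K-trivial and every $X\le_K Y$ is either K-trivial or K-equivalent to $Y$.

Whether such a real exists has been an open problem. See the survey [1] for background. The question is still listed as open in the 2026 papers of Barmpalias and Liu [2] and Wang [15].

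**Previous results.** Raichev and Stephan [13] constructed a minimal degree for the stronger reducibility $\le_{rK}$. Merkle and Stephan [11] constructed one for the analogue of $\le_K$ defined by plain complexity. For $\le_K$ itself, Csima and Montalbán [4] constructed a minimal pair, and Liu [10] recently proved that there is no maximal degree.

The known results on minimal K-degrees were restrictions. No left-c.e. real has minimal K-degree, by the density theorem of [7]. Wang [15] showed that a real $Y$ of minimal K-degree must satisfy $K(Y{\restriction}n)\le K(n)+h(n)+O(1)$ for every computable, nondecreasing, unbounded $h$.

**The new result.** A *computable perfect tree* is a nonempty computable set of binary strings, closed under prefixes, in which every string has two incompatible extensions.

**Theorem.** *There is a minimal K-degree. Moreover, for every computable perfect tree $T$:*

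1. *the paths of $T$ realise $2^{\aleph_0}$ distinct minimal K-degrees;*
2. *some path $Y\le_T\emptyset''$ of $T$ has minimal K-degree.*

In particular, there are continuum many K-degrees any two of which form a minimal pair. Also, minimal degrees occur in the range of every total computable injection $2^\omega\to2^\omega$, since such a range is the set of paths of a computable perfect tree. Compare [15, Question 13.1], which asks for minimal degrees among sparse codes.

**Method and credit.** Wang's bound implies that a real of minimal K-degree is *anti-complex* in the sense of Franklin, Greenberg, Stephan and Wu [9]. Our proof has a parallel in their result that low complexity, c.e. traceability and reducibility with tiny use are interchangeable. A complexity bound gives a small c.e. set of candidates for an initial segment, and sparsely coded choices among candidates give short descriptions back.

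We work with the bound $X\le_K Y$. Section 4 turns the bound into a trace for $X$ along a tree of possibilities for $Y$. Section 5 makes the choices in that tree so sparse that the trace reveals each choice before the next is made. This gives $Y\le_K X$.

The conversions in [9] can afford an unbounded loss, whereas we can afford only a constant. Furthermore, our traces cannot simply be computable, because there are noncomputable K-trivial reals. We therefore let nodes of our trees die, and equip each tree with a *lender*, which bounds the total description weight wasted on dead nodes. Lenders are the main new device.

We construct lenders by a branching, averaged form of the decanter and golden run methods of Downey, Hirschfeldt, Nies and Stephan [8] and Nies [12]. The splitting dichotomy goes back to Spector [14]. The counting argument of Lemma 3 is the usual one for infinitely often K-trivial reals [3].

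## 2. Preliminaries

Logarithms are to base 2. Fix computable integer-valued approximations $K_s(\sigma)$ that are nonincreasing in $s$ and converge to $K(\sigma)$. Besides the recursion theorem, we use three standard facts [5].

* **(F1)** $\sum_\sigma2^{-K(\sigma)}\le1$.
* **(F2)** If $(\sigma_i,u_i)$ is a computably enumerated sequence of strings and positive rationals with $\sum_i u_i<\infty$, then $K(\sigma_i)\le-\log u_i+O(1)$.
* **(F3)** For each $b$, the number of strings $\xi$ of length $n$ with $K(\xi)\le K(n)+b$ is bounded independently of $n$.

Let $[\rho]$ be the set of reals extending the string $\rho$. For $b\in\omega$, put
$$L_b(Y)=\{X:\forall n\ \ K(X{\restriction}n)\le K(Y{\restriction}n)+b\}.$$

## 3. Conditions

**Definition 1.** A *labelled tree* $P$ consists of:

* a c.e. set of *nodes*, with a root and a partial computable parent map that make it a rooted tree, possibly infinitely branching;
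* a partial computable map giving each node $\nu$ a binary string $\ell(\nu)$, its *label*, such that the label of a child properly extends that of its parent;
* a c.e. set of *dead* nodes, closed under descendants.

Nodes that are not dead are *live*. A node is *seen dead* at time $s$ if it or an ancestor has been enumerated as dead by then. We write $\mu\le\nu$, and say that $\nu$ is *above* $\mu$, if $\nu$ is $\mu$ or a descendant of $\mu$.

The tree is *perfect* if its root is live and every live node has two live descendants with incompatible labels. A *branch* $\beta$ is an infinite path of live nodes starting at the root. Its *real* $Y_\beta$ is the union of its labels. Let $[P]$ be the set of reals of branches.

A *client* is a program that issues requests one at a time, waiting for a reply to each. A *request* is a pair $(\nu,u)$, where $\nu$ is a node and $u$ is a positive rational. The reply is *grant* or *refuse*. Formally, client $e$, for $e\ge1$, is the $e$-th partial computable function from finite sequences of replies to requests. A request naming something other than a node gets no reply.

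At any point in a client's dialogue, let $G$ be the sum of the amounts $u$ granted to it so far. Let $D$ be the part of this sum granted on dead nodes, whether or not they have yet been seen dead. The next request $(\nu,u)$ is *affordable* if
$$G+u\le1+2D.$$

**Definition 2.** A *lender* for $P$ is an algorithm that conducts a dialogue with each client, uniformly in $e$, such that:

* **(L1)** it refuses only requests on dead nodes;
* **(L2)** it replies to every request that is affordable or is on a dead node;
* **(L3)** $\sum_e2^{-e}G_e<\infty$, where $G_e$ is the total ever granted to client $e$.

A *condition* is a perfect labelled tree together with a lender. We write $Q\le P$ if some map from the live nodes of $Q$ to the live nodes of $P$ preserves labels and $\le$.

This ordering is transitive, and $Q\le P$ implies $[Q]\subseteq[P]$.

Suppose every node of a labelled tree $Q$ is a node of a condition $P$, and is dead in $Q$ exactly when it is dead in $P$. Then $Q$ *inherits* a lender: use the lender of $P$, but withhold each reply until the requested node appears in $Q$. In particular, for live $\mu$, the nodes above $\mu$ form a condition $P^\mu\le P$ with root $\mu$.

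**Lemma 3.** *For every computable perfect tree $T$ there is a condition $P_0$ such that every $Y\in[P_0]$ is a path of $T$ and has $L_b(Y)$ finite for all $b$.*

*Proof.* Compute strings $t_\alpha\in T$, for $\alpha\in2^{<\omega}$, such that $|t_\alpha|\ge2^{|\alpha|+1}$ and $t_{\alpha0},t_{\alpha1}$ are incompatible extensions of $t_\alpha$. Let $P_0$ have nodes $\alpha$, labels $t_\alpha$, and no dead nodes. Its lender grants a request if $G+u\le1$, and otherwise does not reply.

If $n$ has binary expansion $1\alpha$, then $t_\alpha{\restriction}n$ is computable from $n$. Hence there is a constant $c$ such that every $Y\in[P_0]$ satisfies $K(Y{\restriction}n)\le K(n)+c$ for infinitely many $n$. By (F3), the members of $L_b(Y)$ have boundedly many prefixes at these lengths. So $L_b(Y)$ is finite. ∎

The next lemma says that we may ignore dead nodes when applying (F2).

**Lemma 4.** *Let $P$ be a condition. Let $(\nu_i,\sigma_i,u_i)$ be a computably enumerated sequence of nodes, strings and positive rationals such that $\sum_{\nu_i\text{ live}}u_i<\infty$. Then there is $c$ such that $K(\sigma_i)\le-\log u_i+c$ whenever $\nu_i$ is live.*

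*Proof.* After scaling, assume that the sum is at most 1. Consider the client that requests $(\nu_i,u_i)$ in order. Each request on a live node satisfies $G+u_i\le1+D$. By (L1) and (L2), all requests get replies and those on live nodes are granted. By (L3), the granted amounts have finite sum. Apply (F2) to the pairs $(\sigma_i,u_i)$ whose requests are granted. ∎

**Lemma 5.** *Every condition has a branch whose real is K-trivial.*

*Proof.* Let $\gamma$ be the branch that always passes to the first live child, in order of enumeration. At time $s$, approximate $\gamma$ among the nodes enumerated so far by always passing to the first child not seen dead. Call a node *visited* if it lies on some approximation. The visited nodes form a c.e. set. By induction on depth, the live visited nodes are exactly the nodes of $\gamma$.

Enumerate the triples $(\nu,\ell(\nu){\restriction}n,2^{-r})$ such that $\nu$ is visited with parent $\mu$, $|\ell(\mu)|<n\le|\ell(\nu)|$, and $r\ge K(n)$. The triples on live nodes have total weight at most $\sum_n2\cdot2^{-K(n)}\le2$. Lemma 4 gives $K(Y_\gamma{\restriction}n)\le K(n)+O(1)$. ∎

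## 4. From a complexity bound to a trace

A *trace* on a condition is a partial computable map giving each node $\nu$ an explicit finite set $S(\nu)$ of strings of length $|\ell(\nu)|$, such that:

* $S(\nu)\ne\emptyset$ if $\nu$ is live;
* if $\mu\le\nu$, then every member of $S(\nu)$ extends a member of $S(\mu)$.

For a branch $\beta$, let $S(\beta)$ be the set of reals that have a prefix in $S(\nu)$ for every $\nu\in\beta$. This set is nonempty by compactness.

**Lemma 6 (Tracing).** *Let $P$ be a condition, $b\in\omega$, and $\rho$ a string. Suppose that*

> $(*)$ *for every live $\nu$ with $|\ell(\nu)|\ge|\rho|$ there is $\xi\succeq\rho$ of length $|\ell(\nu)|$ such that $K(\xi{\restriction}n)\le K(\ell(\nu){\restriction}n)+b$ for all $n\le|\xi|$.*

*Then there are a condition $Q\le P$ and a trace $S$ on $Q$ such that $S(\beta)\subseteq L_b(Y_\beta)\cap[\rho]$ for every branch $\beta$ of $Q$.*

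The plan is to place weights on nodes and record the candidates for $X$ seen so far. A new candidate spoils the record. We nest $k$ attempts to build $Q$, each reusing the weights of the attempts below it. The weighted number of candidates is bounded, so for large $k$ little weight is spoiled at some level. This makes the whole construction affordable.

### 4.1. Constants and probes

By (L3) and (F2), fix $c\in\omega$ such that
$$K(\ell(\nu))\le-\log u+e+c\tag{1}$$
whenever the lender of $P$ grants $(\nu,u)$ to client $e$.

The whole construction below is a single client of this lender. By the recursion theorem, it knows its own index $e$. Put
$$d=e+c,\qquad k=2^{b+d+2}.$$
The construction keeps a clock $s$, which only increases.

Each granted request $(\nu_p,w_p)$ produces a *probe* $p$. The probe has a node $\nu_p$, a *weight* $w_p$, a label $\sigma_p=\ell(\nu_p)$, and a time $t_p$ such that
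$$K_{t_p}(\sigma_p)\le-\log w_p+d.$$
All probe labels are longer than $\rho$. Later probes have strictly longer labels and strictly larger times.

Let $A_s(p)$ be the set of strings $\xi\succeq\rho$ of length $|\sigma_p|$ such that
$$K_s(\xi{\restriction}n)\le K_{t_p}(\sigma_p{\restriction}n)+b\quad\text{for all }n\le|\xi|.$$
These sets increase with $s$. Let $A(p)$ be their union.

If $\xi\in A(p)$, then $w_p\le2^{b+d}2^{-K(\xi)}$. Different probes have labels of different lengths, so (F1) gives
$$\sum_p w_p|A(p)|\le2^{b+d}.\tag{2}$$
Since $K_t$ is nonincreasing in $t$, we also have:

> **(3)** If $p$ is created before $p'$ and $\sigma_p\preceq\sigma_{p'}$, then every member of $A_s(p')$ extends a member of $A_s(p)$.

### 4.2. The construction

The construction consists of *runs*. A run $R$ has a *level* in $\{0,\dots,k\}$, a *base* which is a node of $P$, and a *goal* $g_R$. The $n$-th run started, for $n\ge1$, has *tolerance* $\varepsilon_R=2^{-n-4}$. Thus
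$$\sum_R\varepsilon_R\le\tfrac1{16}.$$

A run collects probes whose nodes are proper descendants of its base. Their total weight $W_R$ never exceeds $g_R$. A run *ends* either by being cancelled or by *returning* its probes, which it does once $W_R=g_R$.

Initially there is one run. It has level $k$, its base is the root of $P$, and its goal is $\infty$. A run of level $j>0$ may call a run of level $j-1$, and then waits for it to end. So the active runs form a stack.

Each *stage* consists of four steps, explained below.

1. Increase $s$.
2. Perform the upkeep of every active run of positive level.
3. Cancel every call that has become void, together with the active runs below it.
4. Let the active run of lowest level take one turn.

**Runs of level 0.** If the run already has a probe, it uses its turn to return it.

Otherwise it looks, among the nodes of $P$ enumerated by time $s$, for the first proper descendant $\nu$ of its base that it has not yet tried and whose label is longer than $\rho$ and all earlier probe labels. If there is one, it requests $(\nu,g_R)$.

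If the request is granted, the run advances the clock until $K_s(\ell(\nu))\le-\log g_R+d$. It creates the corresponding probe $p$, with $t_p=s$. It then advances the clock until $A_s(p)\ne\emptyset$ or $\nu$ is seen dead. This completes the turn.

**The tree of a run of positive level.** Such a run $R$ builds a labelled tree $Q_R$ and a map $S_R$. For the root $r$ of $Q_R$, let $\nu_r$ be the base of $R$. The label of $r$ is $\ell(\nu_r)$, and $S_R(r)$ consists of all strings of that length.

The other nodes of $Q_R$ are the probes that $R$ *adopts*, with their own labels. On adopting $p$ at time $s$, the run sets $S_R(p)=A_s(p)$. It may later *discard* $p$. The discarded probes are the dead nodes of $Q_R$.

An adopted probe $p$ is *spoiled in $R$* if $A_s(p)\ne S_R(p)$ at a later time while $R$ is active. It is *valid* as long as it is neither spoiled nor discarded and $\nu_p$ is not seen dead. The root is always valid. All these notions are relative to $R$. A probe that ceases to be valid in $R$ never becomes valid in $R$ again.

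**Upkeep.** Suppose that $p$ is the $i$-th probe adopted by $R$, where $i\ge1$, and that $p$ is not yet discarded. If the valid probes above $p$ in $Q_R$ have total weight less than $\varepsilon_R2^{-i}$, discard $p$ and all its descendants. Repeat until no such $p$ remains.

After upkeep, every undiscarded node has a valid node above it.

**Calls.** The run $R$ collects probes in *rounds*, each with a target weight. In a round it makes *calls at $(p,x)$*, where $p$ is a valid node of $Q_R$ and $x\ge\nu_p$ is a node of $P$ not seen dead.

Such a call starts a run of the next lower level, with base $x$. Its goal is the least of:

* $g_R-W_R$;
* the weight still missing in the current round;
* $\varepsilon_R2^{-a-1}$, where $a$ is the number of calls of $R$ cancelled so far.

The call becomes *void* if $p$ ceases to be valid or $x$ is seen dead. If the called run returns, $R$ immediately adopts **all** its probes as children of $p$, including those that the called run discarded.

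Note that $p\le p'$ in $Q_R$ implies $\nu_p\le\nu_{p'}$ in $P$. Hence a probe whose node is seen dead is discarded at the next upkeep.

**Jobs.** Every round belongs to a job. There are two kinds.

*Extension jobs.* There is one for each pair $(p,x)$ with $p\in Q_R$ and $x\ge\nu_p$ in $P$. These jobs have distinct code numbers $i\ge1$. The job is *ready* if $p$ is valid, $x$ is not seen dead, and all probes previously adopted for this job have been discarded.

A round of this job has target $\varepsilon_R2^{-i}$ and makes its calls at $(p,x)$. It is broken off if $p$ ceases to be valid or $x$ is seen dead.

*Lending jobs.* There is one for each client $f\ge1$. The run acts as a lender for $Q_R$, simulating client $f$ for $s$ steps at time $s$. Suppose the client has a pending request $(p,u)$ with $p\in Q_R$. If $p$ is discarded when the job is examined, the request is refused. Otherwise the job is *ready* if
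$$G'+u\le1+2D'.$$
Here $G'$ is the amount that $R$ has granted to $f$, and $D'$ is the part granted on nodes discarded so far.

A round of this job has target $\varepsilon_R2^{-f}u$. Each call is made at $(p',\nu_{p'})$, where $p'$ is the oldest currently valid node above $p$. Nodes adopted together are ordered by creation. If $p$ is discarded, the round is broken off and the request is refused. Otherwise the request is granted when the target is reached.

**Turns at positive levels.** If $W_R=g_R$, the run returns. Otherwise, if a round is in progress, the run breaks it off, completes it, or makes its next call, as appropriate. If no round is in progress, it examines one job and opens a round if that job is ready. It follows a computable schedule in which every potential job occurs infinitely often.

### 4.3. Verification

**Claim A.** *Every request made to the lender of $P$ is affordable.*

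*Proof.* Consider the moment when a request of amount $u$ is about to be made. All quantities are evaluated at that moment, and ended runs keep their final values. Thus $G$ is the total weight of all probes, and $D$ is the weight of those whose nodes are dead in $P$.

Let $R$ be a run of positive level. Among the probes it has adopted, let

* $Z_R$ be the weight of those it has discarded;
* $H_R$ be the weight of those spoiled in $R$;
* $B_R$ be the weight of those whose nodes are dead in $P$.

The probes that were valid at the moment they were discarded weigh at most $\sum_i\varepsilon_R2^{-i}=\varepsilon_R$. Hence
$$Z_R\le\varepsilon_R+H_R+B_R.\tag{4}$$

For extension job $i$, all probes adopted before its latest round are discarded. So the weight adopted for this job is at most $\varepsilon_R2^{-i}$ plus its discarded weight.

For lending job $f$, all probes from refused rounds are discarded. By the readiness test for its latest round, its other rounds together contribute at most $\varepsilon_R2^{-f}(1+2D')$. Now $\varepsilon_R2^{-f}D'$ is the weight adopted for granted requests on discarded nodes. Those probes lie above the requested nodes, so they are discarded too. Thus the weight adopted for this job is at most $\varepsilon_R2^{-f}$ plus twice its discarded weight.

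Summing over all jobs and using (4), we get
$$W_R\le2\varepsilon_R+2Z_R\le4\varepsilon_R+2H_R+2B_R.\tag{5}$$

Each probe is adopted by at most one run of each level. A probe $p$ is spoiled at no more than $|A(p)|$ levels, because $A_s(p)$ must grow during each of the corresponding disjoint periods. By (2), there is a level $j\in\{1,\dots,k\}$ with
$$\sum_{R\text{ of level }j}H_R\le\frac{2^{b+d}}k=\frac14.\tag{6}$$

A probe not adopted at level $j$ is held by a run of lower level that has not returned. That run holds weight at most its goal. Likewise, $u$ is the goal of the active level-0 run, which holds nothing yet. For any run $R$, the goals of its cancelled or still active calls sum to at most $\sum_{a\ge0}\varepsilon_R2^{-a-1}=\varepsilon_R$. Therefore (5) and (6) give
$$G+u\le\sum_R\varepsilon_R+\sum_{R\text{ of level }j}W_R\le\frac5{16}+\frac12+2D\le1+2D.\qquad∎$$

By (L2), every request gets a reply. The first wait in a level-0 turn ends by (1). The second ends too: if $\nu_p$ is live, then the string given by $(*)$ belongs to $A(p)$, since $K\le K_{t_p}$. So the construction has infinitely many stages. By (L3),
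$$\sum_p w_p<\infty.\tag{7}$$

**Claim B.** *Some run of positive level never ends, although all its calls end.*

*Proof.* The initial run never ends. Take a run of least level that never ends. Its base is live, since otherwise it would be cancelled. If it had level 0, it would eventually have a request granted, at the latest on reaching a live descendant with a long enough label. It would then return. So its level is positive, and its calls end by minimality. ∎

Fix such a run $R$, and put $Q=Q_R$ and $S=S_R$. The construction is computable, so $Q$ is a labelled tree. If $p$ is live in $Q$, then $\nu_p$ is live in $P$. The map $p\mapsto\nu_p$ will witness $Q\le P$.

Call a node of $Q$ *permanent* if it remains valid forever.

**Claim C.** *Every live node of $Q$ has a permanent node above it.*

*Proof.* The root is permanent. Let $p$ be the $i$-th adopted probe, and suppose it is live. By (7), there is a finite set $F$ of probes above $p$ such that the remaining probes above $p$ weigh less than $\varepsilon_R2^{-i}$. Since $p$ is never discarded, some member of $F$ is valid after every sufficiently late upkeep. So some member of $F$ is permanent. ∎

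**Claim D.** *Every round of $R$ ends. Hence every job is examined infinitely often.*

*Proof.* Suppose a round never ends. If it belongs to an extension job, none of its calls is cancelled, since a cancellation would break it off.

If it belongs to a lending job, its requested node $p$ is live. By Claim C, there is an oldest permanent node $p'\ge p$. Eventually all calls are made at $(p',\nu_{p'})$, and these are never cancelled.

In either case the number $a$ of cancelled calls stabilises. Each later call returns exactly its goal. That goal is not $g_R-W_R$, since $R$ never returns. So the call supplies either the whole missing weight or the fixed positive amount $\varepsilon_R2^{-a-1}$. The target is reached after finitely many calls, a contradiction. ∎

**Claim E.** *$Q$ is perfect.*

*Proof.* Let $p$ be permanent, and let $x\ge\nu_p$ be live in $P$. No round of the extension job $(p,x)$ is broken off, and all its rounds have the same positive target. By (7), it has only finitely many rounds. If all its probes were eventually discarded, it would become ready and get another round. Hence $p$ has a live child whose label extends $\ell(x)$.

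Apply this to two live nodes above $\nu_p$ with incompatible labels, and use Claim C. ∎

**Claim F.** *The replies of $R$ form a lender for $Q$.*

*Proof.* Condition (L1) is immediate. By Claim D, a request on a dead node gets a reply. Now consider a pending affordable request on a live node. Only finitely many requests precede it, so $D'$ eventually equals the true amount granted on dead nodes. The job then becomes ready, and its round ends with a grant. This proves (L2).

A grant of $u$ to client $f$ is backed by its own probes, of total weight $\varepsilon_R2^{-f}u$. So (L3) follows from (7). ∎

**Claim G.** *$S$ is a trace, and $S(\beta)\subseteq L_b(Y_\beta)\cap[\rho]$ for every branch $\beta$ of $Q$.*

*Proof.* If a probe $p$ is live in $Q$, then $\nu_p$ is live in $P$. So $A_s(p)$ was already nonempty when its level-0 run returned, and $S(p)\ne\emptyset$.

Suppose $p'$ is adopted as a child of a probe $p$ at time $s$. The call was not void, so $A_s(p)=S(p)$. By (3), every member of $S(p')=A_s(p')$ extends a member of $S(p)$. For children of the root this is trivial. Thus $S$ is a trace.

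Let $X\in S(\beta)$. Then $X$ extends $\rho$. For each $n$, all sufficiently late probes $p$ on $\beta$ satisfy
$$K(X{\restriction}n)\le K_{t_p}(Y_\beta{\restriction}n)+b.$$
Since $t_p\to\infty$ along $\beta$, we get $X\in L_b(Y_\beta)$. ∎

This proves Lemma 6.

## 5. From a trace to a complexity bound

Given a trace $S$, say that nodes $\nu_0,\nu_1$ *split* if every string in $S(\nu_0)$ is incompatible with every string in $S(\nu_1)$. If they split, then any node above $\nu_0$ splits with any node above $\nu_1$.

**Lemma 7 (Splitting).** *Let $S$ be a trace on a condition $P$. At least one of the following holds.*

* **(a)** *There is a live node $\mu$ such that no two live nodes above $\mu$ split.*
* **(b)** *There is $Q\le P$ such that every $Y\in[Q]$ is the real of a branch $\beta$ of $P$ with $Y\le_K X$ for all $X\in S(\beta)$.*

*Proof.* We describe a client that selects nodes $\lambda_1,\lambda_2,\dots$ of $P$. The selected nodes form a labelled tree $Q$, with labels, dead nodes and lender inherited from $P$.

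The first node $\lambda_1$ is the root. Later nodes are selected in pairs. Each pair is *attached* to an earlier selected node, which becomes the $Q$-parent of both members. Each pair is also *assigned* to a number $i\ge1$. Put $q_i=2^{-i-2}$.

**Construction.** Visit the numbers $i$ in a computable order in which each occurs infinitely often, enumerating dead nodes throughout. A visit to $i$ proceeds as follows.

1. End the visit if $\lambda_i$ is undefined, or is seen dead, or some pair assigned to $i$ has neither member seen dead.
2. Otherwise choose a selected node $\mu$ above $\lambda_i$ in $Q$ that is not seen dead, but all of whose proper $Q$-descendants are seen dead.
3. Search through the c.e. list of *suitable* pairs $(\nu_0,\nu_1)$. These are the pairs of proper $P$-descendants of $\mu$ that split and whose labels are incompatible and longer than all labels selected so far. Make an attempt, described below, on each pair in turn.
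4. If an attempt succeeds, select its pair, attach it to $\mu$, assign it to $i$, and end the visit. If $\mu$ is seen dead between attempts, stop the search and return to step 1.

The $a$-th attempt of the whole construction, for $a\ge1$, requests the amount $2^{-a}q_i$ alternately on $\nu_0$ and $\nu_1$. It fails at the first refusal. It succeeds when each node has been granted $q_i$ during this attempt.

**All requests are affordable.** Within attempt $a$, the amounts granted on the two nodes differ by at most $2^{-a}/8$. So if one node is dead, the attempt's contribution to $G$ is at most $2^{-a}/8$ plus twice its contribution to $D$.

An attempt on two live nodes is never refused. Once it succeeds, there are no more attempts for the same $i$. Such attempts therefore contribute at most $\sum_i2q_i=1/2$ in total. Since each request has $u\le1/8$,
$$G+u\le2D+\tfrac18+\tfrac12+\tfrac18\le1+2D.$$
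Thus every attempt ends.

**If some search never stops, then (a) holds.** Its node $\mu$ is live, and no suitable pair consists of live nodes. Suppose that live nodes $\nu_0,\nu_1\ge\mu$ split. Take two live descendants of $\nu_0$ with sufficiently long, incompatible labels. Then take a live descendant of $\nu_1$ whose label is longer than both. Its label is incompatible with at least one of the two. This gives a suitable pair of live nodes, a contradiction.

Assume from now on that every search stops. Then every visit ends, because each return to step 1 follows the observed death of another of the finitely many selected nodes.

**$Q$ is perfect.** Let $\lambda_i$ be live. Each successful attempt for $i$ is granted $2q_i$, so by (L3) only finitely many pairs are assigned to $i$. If each had a dead member, a sufficiently late visit would assign another. Hence some pair above $\lambda_i$ consists of live nodes, and their labels are incompatible. So $Q$ is a condition and $Q\le P$.

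**Decoding.** A pair is attached to $\mu$ only when all earlier children of $\mu$ are dead. So all live children of a node of $Q$ belong to a single pair. Consequently, any two $Q$-incomparable live nodes split.

Say that a string $\xi$ *points to* a node $\nu\in Q$, with $Q$-parent $\mu$, if
$$|\ell(\mu)|<|\xi|\le|\ell(\nu)|\quad\text{and}\quad\xi\text{ extends a member of }S(\mu).$$
We claim that each $\xi$ points to at most four live nodes.

Let $M$ be the set of live $\mu\in Q$ such that $\xi$ properly extends a member of $S(\mu)$. No two members of $M$ split, so $M$ is a finite chain in $Q$. Suppose $\mu<\mu'<\mu''$ belong to $M$. The pair containing the live children of $\mu$ has a member $\le\mu'$, so it was selected before $\mu''$. Both its labels are therefore shorter than $\ell(\mu'')$, and hence shorter than $\xi$. Thus any live node to which $\xi$ points is a child of one of the last two members of $M$. This proves the claim.

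Whenever $\xi$ points to $\nu$ and $r\ge K(\xi)$, enumerate the triple
$$\bigl(\nu,\ \ell(\nu){\restriction}|\xi|,\ 2^{-r}\bigr),$$
once for each $(\nu,\xi,r)$. The triples on live nodes have total weight at most $\sum_\xi4\cdot2\cdot2^{-K(\xi)}\le8$. By Lemma 4, there is $c$ such that
$$K\bigl(\ell(\nu){\restriction}|\xi|\bigr)\le K(\xi)+c\tag{8}$$
whenever $\xi$ points to a live node $\nu$.

Take a branch of $Q$ with real $Y$. Its downward closure in $P$ is a branch $\beta$ with the same real. If $X\in S(\beta)$ and $n>|\ell(\lambda_1)|$, then $X{\restriction}n$ points to a node of the given $Q$-branch. By (8), $K(Y{\restriction}n)\le K(X{\restriction}n)+c$. So (b) holds. ∎

## 6. Proof of the theorem

**Lemma 8.** *For every condition $P$, number $b$ and string $\rho$, there is $Q\le P$ such that for every $Y\in[Q]$ the set $L_b(Y)\cap[\rho]$ is empty, or contains a K-trivial real, or contains a real $X\ge_K Y$.*

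*Proof.* If $(*)$ fails at a live node $\nu$, take $Q=P^\nu$. The set is then empty for every $Y\in[Q]$.

Otherwise Lemma 6 gives $P'\le P$ and a trace $S$ on $P'$. Apply Lemma 7 to them. In case (b) we are done, because $S(\beta)$ is a nonempty subset of $L_b(Y_\beta)\cap[\rho]$.

In case (a), take $Q=(P')^\mu$. By Lemma 5, some branch $\gamma$ of $P'$ through $\mu$ has a K-trivial real. Let $\beta$ be any branch through $\mu$. No node of $\beta$ above $\mu$ splits with a node of $\gamma$ above $\mu$. By compactness, there is $X\in S(\beta)\cap S(\gamma)$. This real belongs to $L_b(Y_\beta)\cap[\rho]$. It also belongs to $L_b(Y_\gamma)$, so it is K-trivial. ∎

**The reals.** Let $P_0$ be given by Lemma 3, and let $(b_n,\rho_n)$ computably list all pairs of a number and a string. For $V\in2^\omega$, obtain $P_{n+1}\le P_n$ in three steps.

1. Apply Lemma 8 to $P_n$ and $(b_n,\rho_n)$, obtaining $Q$.
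2. Choose a live node of $Q$ whose label has a prefix $\sigma$ with $K(\sigma)>K(|\sigma|)+n$. Such a node exists because $[Q]$ is infinite, while by (F3) only finitely many reals have no such prefix.
3. Choose two live descendants $\nu_0,\nu_1$ of that node with incompatible labels, and put $P_{n+1}=Q^{\nu_{V(n)}}$.

Make all choices, other than that between $\nu_0$ and $\nu_1$, depend only on $V{\restriction}n$. The labels of the roots of the $P_n$ form a strictly increasing sequence of strings. Let $Y_V$ be their union.

For each $n$, the roots of the later conditions map to a chain of live nodes of $P_n$ with unbounded label lengths. Hence $Y_V\in[P_n]$ for all $n$. By step 2, $Y_V$ is not K-trivial.

**Minimality.** Suppose $X\le_K Y_V$, and choose $b$ with $X\in L_b(Y_V)$. This set is finite by Lemma 3, so there is $\rho$ with
$$L_b(Y_V)\cap[\rho]=\{X\}.$$
By step 1 for $(b,\rho)$, either $X$ is K-trivial or $Y_V\le_K X$. Thus $Y_V$ has minimal K-degree.

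**Continuum many degrees.** By step 3, the map $V\mapsto Y_V$ is injective. The lower cone $\bigcup_bL_b(Y_V)$ of each $Y_V$ is countable. So these reals realise $2^{\aleph_0}$ distinct K-degrees.

**The bound ∅″.** Conditions and traces are given by indices, and $\emptyset''$ can make every choice above.

* Both $K$ and liveness are computable from $\emptyset'$. This handles steps 2 and 3, and makes the failure of $(*)$ a $\Sigma^0_2$ statement.
* That a given $c$ satisfies (1) for all granted requests is $\Pi^0_2$. Given $c$, the construction of Section 4 is uniform.
* That a given run has the property in Claim B is $\Pi^0_2$. Given the run, we compute indices for its tree, lender and trace.
* That some search in Lemma 7 never stops is $\Sigma^0_2$. If one never stops, we can find its node $\mu$. Otherwise we have indices for the selected tree.

Hence $Y_V\le_T V\oplus\emptyset''$. Taking $V$ computable completes the proof. ∎

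## References

1. G. Barmpalias, Algorithmic randomness and measures of complexity, *Bull. Symbolic Logic* 19 (2013).
2. G. Barmpalias and L. Liu, Cardinality of the K-cones below a non infinitely often K-trivial, arXiv:2610.39172 (2026).
3. G. Barmpalias and C. S. Vlek, Kolmogorov complexity of initial segments of sequences and arithmetical definability, *Theoret. Comput. Sci.* 412 (2011).
4. B. F. Csima and A. Montalbán, A minimal pair of K-degrees, *Proc. Amer. Math. Soc.* 134 (2006).
5. R. G. Downey and D. R. Hirschfeldt, *Algorithmic Randomness and Complexity*, Springer, 2010.
6. A. Nies, *Computability and Randomness*, Oxford University Press, 2009. (Textbook account of the methods of [8] and [12].)
7. R. G. Downey, D. R. Hirschfeldt and G. LaForte, Randomness and reducibility, *J. Comput. System Sci.* 68 (2004).
8. R. G. Downey, D. R. Hirschfeldt, A. Nies and F. Stephan, Trivial reals, in *Proceedings of the 7th and 8th Asian Logic Conferences*, 2003.
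9. J. N. Y. Franklin, N. Greenberg, F. Stephan and G. Wu, Anti-complex sets and reducibilities with tiny use, *J. Symbolic Logic* 78 (2013).
10. L. Liu, There is no maximal K-degree, arXiv:2609.11054 (2026).
11. W. Merkle and F. Stephan, On C-degrees, H-degrees and T-degrees, in *22nd IEEE Conference on Computational Complexity*, 2007.
12. A. Nies, Lowness properties and randomness, *Adv. Math.* 197 (2005).
13. A. Raichev and F. Stephan, A minimal rK-degree, Technical Report TR31/05, National University of Singapore, 2005.
14. C. Spector, On degrees of recursive unsolvability, *Ann. of Math.* 64 (1956).
15. Y. Wang, Incompatibility and the existential theory of the K-degrees, arXiv:2611.38265 (2026).
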